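\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\lra}{\longrightarrow}

\title[The universal Picard variety of genus 8]
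{Curves on the intersection of two quadrics\\
and the universal Picard variety of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Verra, the universal Picard varieties of curves of genus
at most 9 are unirational. We prove that the one of genus 8 and degree 1
is rational, even over $\QQ$. A general curve of genus 8 and degree 13
in $\PP^5$ lies on a unique intersection of two quadrics, and we
identify the family of such curves on this Fano threefold, birationally,
with a moduli space of rank-5 vector bundles on the associated curve of
genus 2.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The {\em universal Picard variety} $P_{d,g}$ is the coarse moduli space
of pairs $(C,L)$, where $C$ is a smooth curve of genus $g\geq 2$ and $L$
is a line bundle of degree $d$ on $C$. It is irreducible of dimension
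$4g-3$, and it depends only on $\pm d$ modulo $2g-2$. Its coarse
birational classification is known. Verra \cite{V} proved that $P_{d,g}$
is unirational for $g\leq 9$. For $g\geq 10$ its Kodaira dimension is
nonnegative, by the work of Farkas--Verra \cite{FV-1},
Bini--Fontanari--Viviani \cite{BFV} and
Casalaina-Martin--Kass--Viviani \cite{CKV}.

This leaves the question of rationality for $g\leq 9$. In the three
highest genera, Verra's parametrization starts from $g$ ordered points
of a homogeneous variety and is not birational. As far as we know, no
$P_{d,g}$ with $g\geq 7$ has been proved to be rational. In genus 8, the
question is open even for the moduli space of curves $M_8$;
R\'{\i}os Ortiz \cite{RO} has recently shown that $M_8\times\PP^{56}$ is
rational. We prove the following.

\begin{theorem}\label{main}
The universal Picard variety $P_{d,8}$ is rational over $\QQ$ for every
$d\equiv\pm1\pmod{14}$.
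\end{theorem}

All these varieties are isomorphic, and we work with $d=13$. For a
general pair $(C,L)$, the linear system $|L|$ embeds $C$ into $\PP^5$,
and the image lies on exactly a pencil of quadrics. The base locus of
the pencil is a smooth Fano threefold $X$ of degree 4, and the rulings
of its quadrics are parametrized by a curve $B$ of genus 2. The starting
point of the proof is a numerical coincidence: both $\III_{C/X}(1)$ and
$\III_{C/X}(2)$ have no cohomology. By a theorem of Bondal and Orlov,
the sheaf $\III_{C/X}(2)$ then comes from a vector bundle on $B$. We
call curves with these properties {\em admissible}
(Definition \ref{def-adm}).

\begin{theorem}\label{hilb}
Let $X\subset\PP^5$ be a general intersection of two quadrics. Then the
family of admissible curves on $X$ is irreducible and birational to the
moduli space $U_B(5,2)$ of stable vector bundles of rank $5$ and degree
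$2$ on $B$.
\end{theorem}

The determinant of the bundle singles out a line $\ell(C)\subset X$.
Thus $P_{13,8}$ is fibred over the moduli space of pairs $(X,\ell)$,
which is a rational fivefold, and the fibres are moduli spaces of
bundles with fixed determinant. Over an algebraically closed field, the
latter are rational by Newstead \cite{N} and King--Schofield \cite{KS}.
This is not enough for Theorem \ref{main}, because the generic fibre
has to be studied over the function field of the base, where neither a
point of $B$ nor a universal bundle is at our disposal. We apply
Newstead's reduction of the rank twice, removing two sections each time.
It produces twisted forms of the Grassmannians $G(2,10)$ and $G(2,6)$.
Their Brauer classes turn out to have index at most 2, and so both forms
are rational.

The passage from sheaves on $X$ to bundles on $B$ was used earlier by
Kuznetsov \cite{Ku} for instanton bundles and by Cho--Kim--Lee
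\cite{CKL} for Ulrich bundles. Curves of genus 7 and degree 12 on an
intersection of three quadrics, from which we construct admissible
curves, were studied by Farkas--Verra \cite{FV-2} in the Prym-canonical
case. Our method requires the curve to lie on exactly two independent
quadrics in $\PP^5$. It does not settle the other degrees in genus 8,
nor the genera 7 and 9.

In Section \ref{admissible}, we show that the general curve of genus 8
and degree 13 is admissible.

In Section \ref{bundles}, we attach to such a curve a vector bundle and
a line, and prove Theorem \ref{hilb}.

Section \ref{pairs} deals with the moduli space of pairs $(X,\ell)$, and
Section \ref{nonclosed} with rank-5 bundles on a curve of genus 2 over a
nonclosed field.

In Section \ref{proof-main}, we descend the construction of Section
\ref{bundles} to the function field of the base and deduce Theorem
\ref{main}.

All fields have characteristic 0. In Sections \ref{admissible} and
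\ref{bundles}, the ground field is algebraically closed.

\section{Curves of genus 8 and degree 13}\label{admissible}

\begin{definition}\label{def-adm}
A smooth connected curve $C\subset\PP^5$ of genus 8 and degree 13 is
{\em admissible} if it spans $\PP^5$, $h^1(\OOO_C(1))=0$, and the
quadrics through $C$ form a pencil whose base locus is a smooth
threefold. We denote this threefold by $X_C$.
\end{definition}

An admissible curve is linearly normal, since $h^0(\OOO_C(1))=6$. Hence
two admissible curves are projectively equivalent if and only if the
pairs $(C,\OOO_C(1))$ are isomorphic.

\begin{lemma}\label{acyclic}
Let $C$ be admissible and $X=X_C$. Then
$$
H^i(X,\III_{C/X}(1))=H^i(X,\III_{C/X}(2))=0\quad\text{for all } i.
$$
\end{lemma}

\begin{proof}
For $m=1,2$, the sheaves $\OOO_X(m)$ and $\OOO_C(m)$ have no higher
cohomology, and the restriction map
$H^0(\OOO_X(m))\to H^0(\OOO_C(m))$ is injective. Both spaces have
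dimension 6 for $m=1$, and both have dimension 19 for $m=2$.
\end{proof}

\begin{proposition}\label{existence}
For a general $(C,L)\in P_{13,8}$, the linear system $|L|$ embeds $C$
into $\PP^5$ as an admissible curve.
\end{proposition}

\begin{proof}
The condition is open, so one example over $\CC$ suffices. We will
obtain it by smoothing a reducible curve.

By \cite[Corollary 2.9]{Mo}, there is a K3 surface $S$ with
$\Pic S=\ZZ h\oplus\ZZ D$, where
$$
h^2=8,\qquad h\cdot D=12,\qquad D^2=12 .
$$
All squares in this lattice are divisible by 4, and there are no nonzero
isotropic vectors, since $12^2-8\cdot 12$ is not a square. Thus every
curve on $S$ has positive square. In particular, $S$ contains no smooth
rational or elliptic curve, no class of negative square is effective,
and we may assume that $h$ and $D$ are ample. By Saint-Donat \cite{SD},
$h$ embeds $S$ into $\PP^5$ as a complete intersection of three
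quadrics, and we may take for $D$ a smooth connected curve. It has genus
7 and degree 12.

We have $(D-h)^2=(2h-D)^2=-4$. Hence $D$ spans $\PP^5$, and every
quadric through $D$ contains $S$. The exact sequence
$$
0\lra\OOO_S(-h)\lra\OOO_S(D-h)\lra\omega_D(-1)\lra 0
$$
gives $h^1(\OOO_D(1))=h^0(\omega_D(-1))=0$.

As $S$ contains no line, every secant or tangent line of $D$ lies on
exactly a pencil in the net of quadrics through $S$. This defines a
morphism $s:D\times D\to\PP^2$ to the plane of such pencils. The polar
form $Q(x,y)$ of a quadric of the net is a section of
$\OOO_D(1)\boxtimes\OOO_D(1)$ vanishing doubly along the diagonal
$\Delta$. The residual section vanishes at $(x,y)$ exactly when $Q$
contains the corresponding line. So
$s^*\OOO(1)=\OOO_D(1)\boxtimes\OOO_D(1)(-2\Delta)$, and the square of
this class is
$$
2\cdot 12^2-4\cdot 24+4\cdot(-12)=144>0 .
$$
Hence $s$ is surjective. The base locus of a general pencil in the net
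is smooth: along $S$ because $S$ is a smooth complete intersection, and
elsewhere by Bertini's theorem. Therefore a general secant line $l$ of
$D$ determines a pencil with smooth base locus.

The line $l$ meets $S$ in just two reduced points, so $C_0=D\cup l$ is a
nodal curve of arithmetic genus 8 and degree 13. The quadrics through
$C_0$ are exactly those of the above pencil. The exact sequence
$$
0\lra\OOO_l(m-2)\lra\OOO_{C_0}(m)\lra\OOO_D(m)\lra 0
$$
shows that $h^1(\OOO_{C_0}(m))=0$ for $m=1,2$. In particular, the map
$H^0(\OOO_{\PP^5}(2))\to H^0(\OOO_{C_0}(2))$, between spaces of
dimensions 21 and 19, is surjective.

Choose a smoothing $C_t$ of $C_0$. The line bundle $\OOO_{C_0}(1)$
extends to it after an \'etale base change, and so do its six sections.
They embed the nearby fibres into $\PP^5$. The restriction of quadrics
to $C_t$ remains surjective, so its kernel is a pencil varying
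algebraically with $t$. Its base locus is smooth for $t=0$, hence for
general $t$. Thus the general $C_t$ is admissible.
\end{proof}

It follows that the admissible curves form an irreducible open subset
$\HHH$ of the Hilbert scheme of $\PP^5$, defined over $\QQ$, and
\begin{equation}\label{dimH}
\dim\HHH=\dim P_{13,8}+\dim\PGL_6=29+35=64 .
\end{equation}

\section{Vector bundles on the associated curve of genus 2}
\label{bundles}

Let $X\subset\PP^5$ be any smooth complete intersection of two quadrics,
so that $\omega_X=\OOO_X(-2)$. From now on, all ideal sheaves are taken
in $X$. Let $B$ be the double cover of the pencil of quadrics, branched
at its six singular members. Consider the full subcategory
$$
\AAA=\{A\in D^b(X)\mid H^\bullet(X,A)=H^\bullet(X,A(-1))=0\}.
$$
We use two known facts. The lines on $X$ are parametrized by a smooth
connected projective surface $F(X)$ \cite{R}. There is a fully faithful
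Fourier--Mukai functor
$$
\Phi:D^b(B)\lra D^b(X)
$$
with essential image $\AAA$; see \cite{BO-1}, or \cite[Section 5]{Ku}
for this normalization. We write $\Phi^{-1}$ for its quasi-inverse on
$\AAA$. It is induced by an adjoint of $\Phi$, which is again a
Fourier--Mukai functor, so it can be applied to families.

Every object of $D^b(B)$ is the direct sum of its shifted cohomology
sheaves. Hence, if $A\in\AAA$ has only scalar endomorphisms, then
$\Phi^{-1}(A)$ is a shift of a simple sheaf $E$. By Riemann--Roch on
$B$,
\begin{equation}\label{rank}
\chi(A,A)=\chi(E,E)=-(\rk E)^2 .
\end{equation}
If this number is nonzero, then $E$ is a vector bundle.

For curves $Z,Z'\subset X$ and an integer $a$, Riemann--Roch on $X$
gives $\chi(\OOO_Z,\OOO_{Z'}(a))=0$. By Serre duality, we obtain
\begin{equation}\label{euler}
\chi(\III_Z,\III_{Z'}(a))=
\chi(\OOO_X(a))-\chi(\OOO_{Z'}(a))+\chi(\OOO_Z(-a-2)).
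\end{equation}

For a line $\ell\subset X$, the sheaf $\III_\ell$ belongs to $\AAA$, and
$\chi(\III_\ell,\III_\ell)=-1$. So it corresponds to a shifted line
bundle. Fix one line $\ell$, and compose $\Phi$ with a shift and a twist
on $B$ in such a way that
\begin{equation}\label{normal}
\Phi(\OOO_B)\simeq\III_\ell .
\end{equation}

\begin{lemma}\label{lines}
(i) The map $\ell'\mapsto\Phi^{-1}(\III_{\ell'})$ is a bijection from
$F(X)$ onto $\Pic^0B$.

(ii) The object $J_\ell=R\mathcal Hom(\III_\ell,\OOO_X(-1))$ belongs to
$\AAA$, and $\Phi^{-1}(J_\ell)$ is a shift of a line bundle $N$ of
degree $1$.
\end{lemma}

\begin{proof}
(i) The shift and the degree are locally constant in families, and
$F(X)$ is connected. So we get a morphism $F(X)\to\Pic^0B$. It is
injective, hence surjective, as both varieties are irreducible
projective surfaces.

(ii) By Serre duality, the cohomology groups of $J_\ell$ and
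$J_\ell(-1)$ are dual to those of $\III_\ell(-1)$ and $\III_\ell$. So
$J_\ell\in\AAA$. It has the same self-Ext groups as $\III_\ell$, hence
corresponds to a shifted line bundle $N$. Finally,
\begin{align*}
\pm\chi(N)=\chi(\III_\ell,J_\ell)&=-\chi(J_\ell,\III_\ell(-2))
=-\chi(\III_\ell\otimes^{L}\III_\ell(-1))\\
&=-\chi(\OOO_X(-1))+2\chi(\OOO_\ell(-1))=0,
\end{align*}
so $\deg N=1$.
\end{proof}

Denote by $H_X$ the open subset of the Hilbert scheme of $X$, with its
reduced structure, that parametrizes admissible curves.

\begin{lemma}\label{rank5}
For every $C\in H_X$, we have $\III_C(2)\simeq\Phi(E_C)[n]$, where $n$
is even and $E_C$ is a simple vector bundle of rank $5$ and degree $2$
on $B$. The curve $C$ is determined by $E_C$.
\end{lemma}

\begin{proof}
By Lemma \ref{acyclic}, $\III_C(2)\in\AAA$. Formula (\ref{euler}) gives
$$
\chi(\III_C,\III_C)=-25,\qquad
\chi(\III_\ell,\III_C(2))=-3,\qquad
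\chi(\III_C(2),\III_\ell)=-7 .
$$
By (\ref{rank}), $\III_C(2)\simeq\Phi(E_C)[n]$ for a simple bundle $E_C$
of rank 5. If $e$ is its degree, the last two equalities read
$$
(-1)^n(e-5)=-3,\qquad (-1)^n(-e-5)=-7 .
$$
Hence $n$ is even and $e=2$. If $E_C\simeq E_{C'}$, then the sheaves
$\III_C$ and $\III_{C'}$ are isomorphic. The isomorphism extends to
their common bidual $\OOO_X$, so $C=C'$.
\end{proof}

The simple bundles of rank 5 and degree 2 on $B$ form a smooth
irreducible algebraic space of dimension 26, in which $U_B(5,2)$ is open
and dense. If we fix the determinant $\Lambda$, the same holds with
dimension 24 and with the moduli space $SU_B(5,\Lambda)$ of stable
bundles. Let $H_X^s\subset H_X$ be the open subset where $E_C$ is
stable.

\begin{proposition}\label{open}
If $H_X$ is nonempty, then it is irreducible, $H_X^s$ is dense in it,
and $C\mapsto E_C$ is an open immersion of $H_X^s$ into $U_B(5,2)$.
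\end{proposition}

\begin{proof}
Every component of $H_X$ has dimension at least
$\chi(\mathcal N_{C/X})=-K_X\cdot C=26$. By Lemma \ref{rank5}, $H_X$
maps injectively to the space of simple bundles. Hence every component
dominates this space, and there is only one component. The morphism
$H_X^s\to U_B(5,2)$ is injective and dominant, hence birational. Its
target is smooth, so it is an open immersion by Zariski's Main Theorem.
\end{proof}

The bundle $E_C$ depends on the choice of $\Phi$. For the descent
argument we need to express its determinant in terms of $X$ alone.
Let $Y$ be a curve linear section of $X$ and $x\in X$ a point, and put
$$
\gamma=[\OOO_X(2)]-[\OOO_X]-3[\OOO_Y]-18[\OOO_x]\in K_0(X).
$$
We have $[\OOO_Y]=(1-[\OOO_X(-1)])^2$, and all points have the same
class because $X$ is rationally connected. So $\gamma$ does not depend
on any choice. Moreover,
$$
\chi(\gamma)=19-1-0-18=0,\qquad \chi(\gamma(-1))=6-0+12-18=0 .
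$$
Since $D^b(X)=\langle\AAA,\OOO_X,\OOO_X(1)\rangle$, this means that
$\gamma$ lies in the direct summand $K_0(\AAA)$ of $K_0(X)$. The functor
$\Phi$ identifies this summand with $K_0(B)=\ZZ\oplus\Pic B$, the two
components being the rank and the determinant.

\begin{lemma}\label{theline}
For every $C\in H_X$, there is a unique line $\ell(C)\subset X$ such
that
\begin{equation}\label{defline}
[\III_C(2)]=[\III_{\ell(C)}]+\gamma\quad\text{in } K_0(X).
\end{equation}
With the normalization (\ref{normal}), we have $\ell(C)=\ell$ if and
only if $\det E_C$ is isomorphic to $\Lambda:=\det\Phi^{-1}(\gamma)$.
\end{lemma}

\begin{proof}
The class
$$
[\III_C(2)]-\gamma-[\III_\ell]=
-[\OOO_C(2)]+[\OOO_\ell]+3[\OOO_Y]+18[\OOO_x]
$$
is supported on curves. Its degree is $-13+1+12=0$, and its Euler
characteristic is $-19+1+18=0$. As $\Pic X=\ZZ$, it is orthogonal to all
classes for the Euler form. Pairing it with $\III_\ell$ on both sides,
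we see that $\Phi^{-1}([\III_C(2)]-\gamma)$ has rank 1 and degree 0. So
it is the class of a unique element of $\Pic^0B$, namely
$\det E_C\otimes\Lambda^{-1}$. Both assertions now follow from Lemma
\ref{lines}, (i).
\end{proof}

Put
$$
H_{X,\ell}=\{C\in H_X\mid\ell(C)=\ell\},\qquad
H^s_{X,\ell}=H_{X,\ell}\cap H^s_X .
$$
By Lemmas \ref{rank5} and \ref{theline}, $\dim H_{X,\ell}\leq 24$, and
the complement of $H^s_{X,\ell}$ has dimension at most 23. By
Proposition \ref{open}, $H^s_{X,\ell}$ is an open subset of
$SU_B(5,\Lambda)$, possibly empty.

Let $\LLL$ be the variety of pairs $(X,\ell)$, where $X\subset\PP^5$ is
a smooth intersection of two quadrics and $\ell\subset X$ is a line. It
is open in a $G(2,18)$-bundle over $G(2,6)$, so it is irreducible of
dimension 40.

\begin{lemma}\label{generic}
Let $C$ be a geometric generic point of $\HHH$. Then
$(X,\ell)=(X_C,\ell(C))$ is a geometric generic point of $\LLL$, and
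$C\in H^s_{X,\ell}$.
\end{lemma}

\begin{proof}
Let $k$ be the algebraic closure of the field generated over $\QQ$ by
the coordinates of the point $(X,\ell)\in\LLL$. Its transcendence degree
is at most 40. The variety $H_{X,\ell}$ is defined over $k$, so the
coordinates of $C$ generate an extension of $k$ of transcendence degree
at most 24, and at most 23 if $E_C$ is not stable. By (\ref{dimH}), the
sum of these two degrees is at least 64. Hence they equal 40 and 24.
\end{proof}

In particular, $H_X$ is nonempty for general $X$. Together with
Proposition \ref{open}, this proves Theorem \ref{hilb}.

\section{Intersections of two quadrics with a marked line}\label{pairs}

In this section the ground field is $\QQ$. We use the slice method and
the no-name lemma, for which we refer to \cite[Section 3]{CTS}. The last
step of the following proof treats a small case of a rationality theorem
of Ma \cite{Ma}; we include it because we need the generic freeness and
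the rationality over $\QQ$.

\begin{proposition}\label{base}
The group $\PGL_6$ acts generically freely on $\LLL$, and the field of
invariants $K=\QQ(\LLL)^{\PGL_6}$ is purely transcendental of degree $5$
over $\QQ$.
\end{proposition}

\begin{proof}
Choose coordinates $u_1,u_2,w_{11},w_{12},w_{21},w_{22}$ in which $\ell$
is given by $w=0$. The equations of $X$ have degree at most 1 in $u$.
For a general pair, the four coefficients of $u_1,u_2$ in these
equations are independent linear forms in $w$. So we can bring the
equations to the form
$$
w\,u+r(w)=0,\qquad
w=\begin{pmatrix}w_{11}&w_{12}\\ w_{21}&w_{22}\end{pmatrix},\quad
u=\begin{pmatrix}u_1\\ u_2\end{pmatrix},
$$
where $r$ is a column of two quadratic forms in $w$. The projective
transformations that preserve $\ell$ and this normal form are
$$
w\mapsto a\,w\,b^{-1},\qquad u\mapsto b\,u+v(w),
$$
where $a,b\in\GL_2$ and $v$ is a column of two linear forms.

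The subgroup $a=b=1$ replaces $r$ by $r+wv$. On $\PP^3$ with coordinates
$w$, the quadric $\det w=0$ is $\PP^1\times\PP^1$, and there is an exact
sequence
$$
0\lra\OOO_{\PP^3}(1)^{2}\stackrel{w}{\lra}\OOO_{\PP^3}(2)^{2}\lra
\OOO_{\PP^1\times\PP^1}(3,2)\lra 0 .
$$
Hence this subgroup acts freely, with quotient $H^0(\OOO(3,2))$. The
transformations $(u,w)\mapsto(u,cw)$ multiply $r$ by $c$. Dividing by
them too, we are left with the natural action of $\PGL_2\times\PGL_2$ on
$$
\PP H^0(\OOO(3,2))=\PP\Hom(\Sym^2U_2,\Sym^3U_1),\qquad \dim U_i=2 .
$$

The image of a general homomorphism is a hyperplane
$T\subset\Sym^3U_1$. Such hyperplanes are binary cubics up to a scalar,
so the first factor $\PGL_2$ has a dense orbit on them. Choose $T$ to be
a cubic with three distinct rational roots. Its stabilizer is the
constant group $\mathfrak S_3$, which we lift to $\GL(U_1)$ by its
two-dimensional irreducible representation $\rho$. As
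$\Sym^3\rho=1\oplus\operatorname{sgn}\oplus\rho$, the representation $T$
is the sum of $\rho$ and a character of order at most 2.

The second factor $\PGL_2$ acts freely on the projective isomorphisms
$\PP(\Sym^2U_2)\to\PP(T)$. The quotient is the variety of smooth conics
in $\PP(T)$. It remains to consider the action of $\mathfrak S_3$ on
$$
\PP(\Sym^2T^\vee)=\PP(1\oplus1\oplus\rho\oplus\rho).
$$
This space contains the representation $1\oplus\rho\oplus\rho$ as an
invariant affine chart. So the action is generically free. The quotient
is rational by the no-name lemma, since the invariants of $\rho$ form a
polynomial ring.
\end{proof}

\section{Rank-5 bundles over a nonclosed field}\label{nonclosed}

In this section $B$ is an arbitrary smooth projective curve of genus 2.
The first lemma is a case of the construction of Newstead \cite{N}.

\begin{lemma}\label{reduction}
Assume that the ground field is algebraically closed. Let $r=3$ or $5$,
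and let $M$ be a line bundle of degree $r+2$ on $B$. Then a general
$E\in SU_B(r,M)$ has $h^0(E)=2$ and fits into an exact sequence
\begin{equation}\label{ext}
0\lra H^0(E)\otimes\OOO_B\lra E\lra F\lra 0
\end{equation}
with $F\in SU_B(r-2,M)$. The class of this extension defines a
birational map from $SU_B(r,M)$ to the Grassmann bundle $\GG$ over
$SU_B(r-2,M)$ whose fibre at $F$ is $G(2,H^1(F^\vee))=G(2,2r)$.
\end{lemma}

\begin{proof}
Let $F\in SU_B(r-2,M)$. It is stable of slope $5$ or $7/3$, so
$$
h^0(F)=4,\qquad h^1(F)=0,\qquad h^1(F^\vee)=2r .
$$
Choose four general points $p_i\in B$ and general linear forms
$\phi_i$ on the fibres $F_{p_i}$. Then $\phi_1,\ldots,\phi_4$ are
independent on $H^0(F)$, and neither $p_1+p_2$ nor $p_3+p_4$ is a
canonical divisor. Trivialize $\omega_B$ at the $p_i$, and regard the
$\phi_i$ as elements of $H^0(F\otimes\omega_B)^\vee=H^1(F^\vee)$. Let
$E_0$ be the extension of $F$ by $\OOO_B^2$ with classes
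$\phi_1+\phi_2$ and $\phi_3+\phi_4$. A section $s$ of $F$ lifts to $E_0$
if and only if
$$
\phi_1(s)\,\omega(p_1)+\phi_2(s)\,\omega(p_2)=
\phi_3(s)\,\omega(p_3)+\phi_4(s)\,\omega(p_4)=0
$$
for all $\omega\in H^0(\omega_B)$. This forces $\phi_i(s)=0$ for all
$i$, that is, $s=0$. Hence $h^0(E_0)=2$ and $h^1(E_0)=0$.

Consider the following conditions on a bundle $E$: $h^1(E)=0$, the
evaluation map is injective on all fibres, and its cokernel is stable.
They are open and they hold for $E_0$. The stack of rank-$r$ bundles
with determinant $M$ is irreducible, so they hold for a general stable
$E$. The class of (\ref{ext}) is a linear map
$H^0(E)^\vee\to H^1(F^\vee)$, and it is injective because $E$ has no
direct summand $\OOO_B$. Its image is a point of $\GG$, from which one
recovers $E$. Since
$$
\dim\GG=(r-2)^2-1+2(2r-2)=r^2-1=\dim SU_B(r,M),
$$
the resulting map is birational.
\end{proof}

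Now let $B$ be defined over any field $k$, with algebraic closure
$\bar k$. If $M$ is a Galois invariant class in $\Pic B_{\bar k}$, then
$SU_B(r,M)$ is defined over $k$, being a fibre of the determinant map
over a $k$-point of the Picard scheme. We do not assume that $M$ is
represented by a line bundle over $k$.

\begin{lemma}\label{forms}
Let $r=3$ or $5$, and let $M$ be a Galois invariant class of degree
$r+2$. Then $SU_B(r,M)$ is birational over $k$ to
$SU_B(r-2,M)\times\PP^{4r-4}$.
\end{lemma}

\begin{proof}
An isomorphism between stable bundles is unique up to a scalar. Hence
the Galois action on $SU_B(r-2,M)$ lifts canonically to $\GG$, and also
to the projective bundles with fibres $\PP H^0(F)$ and
$\PP H^1(F^\vee)$. So all three are defined over $k$. The birational map
of Lemma \ref{reduction} involves no choice, so it is defined over $k$
too.

Let $k'$ be the function field of $SU_B(r-2,M)$ over $k$; for $r=3$ it
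is $k$ itself. The generic fibres of the two projective bundles are the
Severi--Brauer varieties of central simple $k'$-algebras $A_0$ and
$A_1$, of degrees 4 and $2r$. The scalar automorphisms of $F$ act
trivially on $H^0(F)\otimes H^1(F^\vee)$, so this space descends to a
vector space over $k'$. Therefore $[A_0]+[A_1]=0$ in the Brauer group of
$k'$, and the index of $A_1$ divides $\gcd(4,2r)=2$. Thus
$A_1\simeq\operatorname{Mat}_r(Q)$ for a quaternion algebra $Q$,
possibly split.

The generic fibre of $\GG$ is the variety of right ideals of reduced
dimension 2 in $A_1$. By \cite[\S 1.C]{KMRT}, these correspond to the
$Q$-submodules of $Q^r$ of dimension 4 over the ground field. The graphs
of the $Q$-linear maps $Q\to Q^{r-1}$ form a dense open subset of this
variety, and it is an affine space of dimension $4r-4$ over $k'$.
\end{proof}

\begin{proposition}\label{rational}
Let $\Lambda,N\in\Pic B_{\bar k}$ be Galois invariant classes of degrees
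$2$ and $1$ respectively. Then $SU_B(5,\Lambda)$ is rational over $k$.
\end{proposition}

\begin{proof}
Put $M=\Lambda\otimes N^5$ and $M'=M^{-1}\otimes\omega_B^6$. These are
invariant classes of degrees 7 and 5. The maps $E\mapsto E\otimes N$ and
$F\mapsto F^\vee\otimes\omega_B^2$ are isomorphisms over $k$:
$$
SU_B(5,\Lambda)\simeq SU_B(5,M),\qquad SU_B(3,M)\simeq SU_B(3,M').
$$
By Lemma \ref{forms}, $SU_B(5,M)$ is birational over $k$ to
$SU_B(3,M)\times\PP^{16}$, and $SU_B(3,M')$ is birational over $k$ to
$\PP^8$.
\end{proof}

\section{Rationality of $P_{13,8}$}\label{proof-main}

Let $K$ be the field of Proposition \ref{base}. As the action on $\LLL$
is generically free, the generic orbit is a $\PGL_6$-torsor over $K$,
and the universal pair over it descends to $K$. We obtain $K$-varieties
$\ell_K\subset X_K$ inside a Severi--Brauer variety of dimension 5. Over
$\bar K$, they become a line $\ell$ on a smooth intersection of two
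quadrics $X\subset\PP^5$. The pair $(X,\ell)$ has no nontrivial
projective automorphism.

Apply Section \ref{bundles} to this pair, with $\Phi$ normalized by
(\ref{normal}). We get a curve $B$ over $\bar K$ and line bundles
$N,\Lambda$ on it. By Lemma \ref{generic}, $H^s_{X,\ell}$ is nonempty.
So $\deg\Lambda=2$, and $H^s_{X,\ell}$ is a dense open subset of
$SU_B(5,\Lambda)$.

\begin{proposition}\label{descent}
The subvariety $H^s_{X,\ell}$ of the Hilbert scheme of $X$ descends to a
subvariety $Z$ of the Hilbert scheme of $X_K$, and $Z$ is rational of
dimension $24$ over $K$.
\end{proposition}

\begin{proof}
Each $\sigma\in\Gal(\bar K/K)$ acts on $X$ by a semilinear automorphism
that preserves $\ell$ and the class of $\OOO_X(1)$. So $\sigma_*$
preserves the category $\AAA$, the isomorphism classes of $\III_\ell$
and $J_\ell$, and the class $\gamma$.

The functor $\Phi^{-1}\sigma_*\Phi$ is a semilinear autoequivalence of
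$D^b(B)$, that is, a $\bar K$-linear equivalence between the derived
categories of $B$ and of its conjugate by $\sigma$. The canonical bundle
of $B$ is ample. By \cite{BO-2}, such an equivalence is the composition
of an isomorphism of curves, a twist by a line bundle and a shift. Ours
preserves $\OOO_B$, so the twist and the shift are trivial. Thus
\begin{equation}\label{equivariant}
\sigma_*\Phi(A)\simeq\Phi(\sigma_{B*}A)\quad\text{for all }A\in D^b(B),
\end{equation}
where $\sigma_B$ is a semilinear automorphism of $B$.

Taking for $A$ the structure sheaves of points, we see that $\sigma_B$
is unique and that $\sigma\mapsto\sigma_B$ is a homomorphism. The curve
$B$ and the kernel of $\Phi$ are defined over a finite extension $K_1$
of $K$, and $\sigma_B$ is the usual Galois action when $\sigma$ fixes
$K_1$. Hence the $\sigma_B$ form a descent datum, which is effective
since $B$ is projective. It defines a model of $B$ over $K$.

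By (\ref{equivariant}), the classes $N$ and $\Lambda$ are Galois
invariant for this model, and $E_{\sigma(C)}\simeq\sigma_{B*}E_C$ for
every admissible $C\subset X$. So $H^s_{X,\ell}$ is Galois stable, and
its open immersion into $SU_B(5,\Lambda)$ is defined over $K$. Now apply
Proposition \ref{rational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{base} and \ref{descent}, the function field $K(Z)$
is purely transcendental of degree $5+24=29$ over $\QQ$. The class of
$\OOO_X(1)$ is Galois invariant, so $C\mapsto(C,\OOO_C(1))$ defines a
morphism of $\QQ$-schemes
$$
f:Z\lra P_{13,8}.
$$
We will show that it identifies the function fields.

Let $\Omega$ be an algebraically closed field of infinite transcendence
degree over $\QQ$. A point of $Z(\Omega)$ consists of an embedding
$K\hookrightarrow\Omega$ and a curve $C\in H^s_{X,\ell}$, where
$(X,\ell)$ is the pair over $\Omega$ obtained by this embedding. Suppose
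that two such points have the same image under $f$. Then their curves
$C,C'$ are related by a projective transformation $\tau$. It takes $X_C$
to $X_{C'}$ and, by (\ref{defline}), $\ell(C)$ to $\ell(C')$. So the two
pairs have the same invariants, which means that the two embeddings of
$K$ coincide. Then $\tau$ is an automorphism of $(X,\ell)$, hence the
identity, and $C=C'$. Thus $f$ is injective on $\Omega$-points.

Let $R\subset K(Z)$ be the residue field of the image of the generic
point of $Z$. By the injectivity, two embeddings of $K(Z)$ into $\Omega$
that agree on $R$ are equal. In characteristic 0, this implies that
$R=K(Z)$. In particular, $R$ has transcendence degree
$29=\dim P_{13,8}$, so it is the function field of $P_{13,8}$. Hence
$P_{13,8}$ is rational over $\QQ$.

Finally, the maps $L\mapsto L^{\pm1}\otimes\omega_C^m$ identify
$P_{13,8}$ with $P_{d,8}$ for every $d\equiv\pm1\pmod{14}$.
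\end{proof}

\end{document}
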